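\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assu}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\lcm}{lcm}

\title[$K$-theory of quantum lens spaces]{$K$-theory of quantum lens spaces\\ with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

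\begin{document}

\begin{abstract}
A quantum lens space $L_q(N;m)$ is the quotient of a quantum sphere by an action of $\zz/N\zz$ with weights $m=(m_0,\dots,m_n)$. For all $n$, $N$ and $m$ we give closed formulas for the ranks of its $K$-theory and $K$-homology groups, and for the number of cyclic summands of their $p$-torsion. The orders of these summands are found in closed form as well, under a condition on $p$. The condition always holds in dimensions $3$ and $5$, and in higher dimensions it can fail only if $p^2$ divides $N$ and $p$ divides both $m_0$ and $m_1$. Examples of dimension $7$ show that it cannot be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the way in which the $K$-theory of a quantum lens space depends on its weights. The spaces $L_q(N;m)$ are quotients of the quantum sphere $S_q^{2n+1}$ by a cyclic group of order $N$, acting with weights $m=(m_0,\dots,m_n)$. When the weights have factors in common with $N$, their $K$-groups differ in general from those of the classical quotients, and they depend on the order in which the weights are listed.

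Arici, Kaad and Landi \cite{AKL} treated the case $n=1$, with coprime weights $(k,l)$ and $N=dlk$. They realized the lens space as a Pimsner algebra over a quantum weighted projective line and obtained from its Gysin sequence
\begin{equation}\label{eq:akl}
K_0\simeq K^1\simeq \zz^l\oplus\zz/d\zz\,,\qquad K_1\simeq K^0\simeq\zz^l\,.
\end{equation}

We extend this computation to every dimension, every order $N$ and every weight vector. The answer, Theorem~\ref{t:main}, is a rule on digits, which is shortest to state for a prime power $N=p^a$. To an integer $0\le r<p^a$ attach the numbers $\gcd(N,m_j)$, one for each $j$ such that $\gcd(N,m_0,\dots,m_j)$ divides $r$. If one of them exceeds $r$, then $r$ contributes a copy of $\zz$ to both $K_0$ and $K_1$. If none does but their sum $\Delta$ exceeds $r$, then $r$ contributes to $K_0$ a cyclic group of order $p^\nu$, where
\[
\nu=a-k+\Big\lceil \frac{\Delta-r}{p^k-p^{k-1}}\Big\rceil
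\]
and $k$ is the number of digits of $r$ in base $p$. There are no other contributions.

The ranks and the number of cyclic summands are established without any hypothesis. The formula for $\nu$ is established under Assumption~\ref{a:prime}. This gives all the groups when $n\le2$, when $\gcd(N,m_0,m_1)=1$, when $N$ is square-free, and for the weights studied in \cite{DL}. We do not have a general formula for the orders at the remaining primes. We show in \S\ref{ss:adams} that the one above can fail there, by computing a family in which the torsion is the cokernel of an Adams operation and is governed by valuations of factorials.

The proof starts from a two-term complex of group rings (\S\ref{s:lens}). After completion at a prime, this complex splits into pieces which we call chains (\S\ref{s:local}). Their elementary divisors are found in \S\ref{s:chains}, by an elimination which follows the Newton polygon of $(1+x)^{p^a}-1$ one slope at a time.

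Quantum lens spaces with weights prime to $N$ were introduced, as graph algebras, by Hong and Szyma\'nski \cite{HS03}, and a Gysin sequence for weights all equal to one is in \cite{ABL}. For such weights the $K$-groups are those of the standard lens spaces. Their cyclic decomposition is classical, see \cite{Yan}, and it is the model for our formula. For general weights, the closest earlier work is as follows. Brzezi\'nski and Fairfax \cite{BF} studied $K_1$ for pairwise coprime weights. Brzezi\'nski and Szyma\'nski \cite{BS} gave a graph description, later amended by Gotfredsen and Zegers \cite{GZ}, and computed $K_0$ for the weights $(1,1,l)$, $(1,l,l)$ and $(1,1,1,l)$. Arici \cite{Ar} extended the Gysin sequence of \cite{AKL} to higher dimensions. Under a hypothesis which includes $\gcd(m_0,m_1)=1$, she expressed the groups as kernels and cokernels of an integer matrix, which is not computed there. Our starting point is the graph picture of \cite{HS03,BS,GZ}. What we add is the evaluation of the resulting groups.

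\section{Quantum lens spaces}\label{s:lens}

\subsection{The algebras and their graphs}
Fix $q\in(0,1)$ and $n\geq1$. We write $C(S_q^{2n+1})$ for the universal unital $C^*$-algebra on generators $z_0,\dots,z_n$ satisfying
\begin{gather*}
z_iz_j=qz_jz_i\ \ (i<j)\,,\qquad z_iz_j^*=qz_j^*z_i\ \ (i\ne j)\,,\\
z_iz_i^*=z_i^*z_i+(q^{-2}-1)\sum_{j>i}z_jz_j^*\,,\qquad \sum_jz_jz_j^*=1\,.
\end{gather*}
Positive integers $m=(m_0,\dots,m_n)$ define a circle action $z_j\mapsto w^{m_j}z_j$. The fixed point algebra of the whole circle is $C(W_q(m))$, and that of the $N$-th roots of unity is $C(L_q(N;m))$. We handle both at once, by letting $\Gamma$ be the dual of the acting group, that is $\zz$ or $\zz/N\zz$. Three known facts will be used.

\begin{enumerate}
\item $C(S_q^{2n+1})$ is the $C^*$-algebra of the graph with vertices $0,\dots,n$ and one edge from $i$ to $j$ whenever $i\le j$ \cite{HS02}. The action fixes the vertex projections. Up to the change $w\mapsto w^{-1}$, it multiplies the generator of each edge leaving $i$ by $w^{m_i}$; see \cite[\S2]{BS} or \cite[\S3]{GZ}.
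\item Consider the skew product graph, with vertices $(j,u)$, $u\in\Gamma$, and one edge from $(i,u)$ to $(j,u+m_i)$ whenever $i\le j$. The fixed point algebra is the corner of its $C^*$-algebra given by the projection $P=\sum_jP_{(j,0)}$ \cite[Thm.~4.6]{Cr}.
\item For a row-finite graph without sinks, $K_1$ and $K_0$ are the kernel and cokernel of the endomorphism of the free abelian group on the vertices which subtracts from each vertex the ranges of the edges it emits \cite[Thm.~3.2]{RS}.
\end{enumerate}

Let $H_j\subseteq\Gamma$ be the subgroup generated by $m_0,\dots,m_j$, and write $t^u$ for the element $u\in H_j$ in the group ring $\zz[H_j]$. With the convention $f_{n+1}=0$, define
\begin{equation}\label{eq:complex}
\partial_\Gamma:\bigoplus_{j=0}^n\zz[H_j]\,e_j\to\bigoplus_{j=0}^n\zz[H_j]\,f_j\,,\qquad
\alpha e_j\mapsto\alpha(1-t^{m_j})f_j-\alpha f_{j+1}\,.
\end{equation}

\begin{lemma}\label{l:complex}
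The fixed point algebra has $K_1\simeq\Ker\partial_\Gamma$ and $K_0\simeq\Coker\partial_\Gamma$.
\end{lemma}
\begin{proof}
The set of vertices $(j,u)$ with $u\in H_j$ is hereditary and contains all the $(j,0)$. As in \cite[\S3]{GZ}, the corner is unchanged if we pass to the subgraph $E$ on this set.

There is a path from $(0,0)$ to $(j,u)$ whenever $u=\sum_{i\le j}k_im_i$ with all $k_i\geq1$. This accounts for all $u\in H_j$ if $\Gamma$ is finite, and for all large $u\in H_j$ if $\Gamma=\zz$. In either case every long enough path from a given vertex of $E$ ends at such a vertex. By the Cuntz--Krieger relations, $P$ is therefore full in $C^*(E)$.

Denote the vertex $(j,u)$ by $t^ue_j$ and put $f_j=\sum_{i\geq j}e_i$. Since the $H_j$ increase, this is an invertible change of generators. The endomorphism in (3) sends $\alpha e_j$ to $\alpha e_j-\alpha t^{m_j}f_j$, which is \eqref{eq:complex}.
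\end{proof}

\subsection{Gysin sequences}
The following consequence is not needed later. It is a form, valid for all weights, of the sequence used in \cite[\S7.4]{AKL} and in \cite{Ar}.

\begin{prop}
The group $K_1(C(W_q(m)))$ vanishes, and $S:=K_0(C(W_q(m)))$ is free of rank $\sum_jm_j/\gcd(m_0,\dots,m_j)$. If $m_0$ divides $N$, there is an exact sequence
\[
0\longrightarrow K_1(C(L_q(N;m)))\longrightarrow S\xrightarrow{\ 1-t^N\ }S\longrightarrow K_0(C(L_q(N;m)))\longrightarrow0\,.
\]
\end{prop}
\begin{proof}
The map $\partial_\zz$ is triangular. Its $j$-th diagonal entry is injective, with free cokernel of rank $m_j/\gcd(m_0,\dots,m_j)$. If $m_0\mid N$, then $1-t^N$ acts injectively on the complex \eqref{eq:complex} for $\zz$, and the quotient is the complex for $\zz/N\zz$. The snake lemma gives the sequence.
\end{proof}

\section{Chains of group rings}\label{s:chains}

In this section $p$ is a prime and $a\geq0$ is an integer. We let $\La$ be the ring of integers of a finite unramified extension of $\mathbb{Q}_p$, with valuation $v$ such that $v(p)=1$. Put
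\[
\om_k:=(1+x)^{p^k}-1\quad(k\geq0)\,,\qquad \vp_k:=p^k-p^{k-1}\quad(k\geq1)\,.
\]
The ring $A_0:=\La[x]/(\om_a)$ is the group ring of a cyclic group of order $p^a$. For $0\le c\le a$ let $A_c$ be the $\La$-subalgebra generated by $\om_c$. It is the group ring of the subgroup of index $p^c$.

\subsection{Chains and their modules}
Given $a\geq c_1\geq\dots\geq c_h\geq0$ and elements $\epsilon_j\in A_{c_j}$, consider the $\La$-module
\begin{equation}\label{eq:module}
\Big(\bigoplus_{j=1}^hA_{c_j}f_j\Big)\Big/\big\langle\,\alpha\epsilon_jf_j-\alpha f_{j+1}\mid\alpha\in A_{c_j},\ 1\le j\le h\,\big\rangle\,,\qquad f_{h+1}:=0\,.
\end{equation}
It does not change if $\epsilon_j$ is multiplied by a unit of $A_{c_j}$, as one sees by rescaling the later generators. Nor does it change if an index with $\epsilon_j=1$ is deleted, since the relations for that index just eliminate $A_{c_j}f_j$.

\begin{dfn}\label{d:chain}
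A \emph{chain} $\sC$ is a finite, possibly empty, sequence of pairs $(c_j,b_j)$ with $c_1\geq\dots\geq c_h\geq0$ and $c_j\le b_j\le a$. Its module $M(\sC)$ is \eqref{eq:module} with $\epsilon_j=\om_{b_j}$. For $0\le r<p^a$, let $\Delta(r)$ be the sum and $\mu(r)$ the maximum of the numbers $p^{b_j}$, over those $j$ for which $p^{c_j}\mid r$. Both are $0$ if there is no such $j$. Put
\[
P_r(\sC):=\begin{cases}\La& r<\mu(r)\,,\\ \La/p^{\,a-k+\lceil(\Delta(r)-r)/\vp_k\rceil}\La&\mu(r)\le r<\Delta(r)\,,\quad p^{k-1}\le r<p^k\,,\\ 0&\Delta(r)\le r\,.\end{cases}
\]
The chain is \emph{regular} if $M(\sC)\simeq\bigoplus_rP_r(\sC)$.
\end{dfn}

Suppose that all $c_j\geq\gamma$. We may then take $\om_\gamma$ as the new variable and subtract $\gamma$ from $a$ and from all $b_j$, $c_j$. This \emph{rescaling} preserves $M(\sC)$. It also preserves the non-zero $P_r(\sC)$, with $r$ replaced by $r/p^\gamma$.

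Modulo $p$, every chain behaves like a regular one.

\begin{lemma}\label{l:modp}
For any chain, the dimension of $M(\sC)/pM(\sC)$ over $\La/p\La$ is the number of $0\le r<p^a$ with $r<\Delta(r)$.
\end{lemma}
\begin{proof}
Modulo $p$ we have $\om_k=x^{p^k}$. The generators are the monomials $x^if_j$ with $i\in p^{c_j}\nn_0$, and the relations are $x^{i+p^{b_j}}f_j=x^if_{j+1}$ and $x^{i+p^a}f_j=0$. Put $D_j=\sum_{i<j}p^{b_i}$ and give $x^if_j$ the degree $i+D_j$. The degrees that occur form the set $\Sigma=\bigcup_{j\le h}(D_j+p^{c_j}\nn_0)$.

The first relations identify all monomials of the same degree, and they kill the degrees $\geq D_{h+1}$. The second ones kill the degrees in $\Sigma+p^a$. So we must count the classes $\theta$ modulo $p^a$ which meet $\Sigma$ and whose least element in $\Sigma$ is below $D_{h+1}$.

Note that $D_j$ is divisible by $p^{c_j}$, and by $p^{c_{j-1}}$ if $j>1$. Hence $\theta$ meets $\Sigma$ exactly when some $p^{c_j}$ divides it. If $j$ is the first such index, the least element is $D_j+r$, where $0\le r<p^a$ and $r\equiv\theta-D_j$. Then $j$ is also the first index with $p^{c_j}\mid r$, and $\theta\mapsto r$ is a bijection onto the set of $r$ with $\Delta(r)>0$. Finally $D_j+r<D_{h+1}$ says that $r<\Delta(r)$.
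\end{proof}

\subsection{Elementary divisors}
The next proposition contains the main computation.

\begin{prop}\label{p:basic}
A chain is regular if all the $c_j$ are equal, or if $c_1=b_1$ and $c_2=\dots=c_h$.
\end{prop}
\begin{proof}
The empty chain is regular. After rescaling there are two cases left.

\emph{Case I}: all $c_j$ are $0$.

\emph{Case II}: $h\geq2$, $c:=c_1=b_1>0$, and the other $c_j$ are $0$.

\noindent Let $F$ be the product of the $\om_{b_j}$ with $c_j=0$, let $b$ be the largest of these $b_j$, and let $D=\deg F$. The module $L=\La[x]/(F)$ has basis $1,x,\dots,x^{D-1}$.

\smallskip
\emph{Step 1: a presentation.} In Case I, eliminating $f_2,\dots,f_h$ gives $M(\sC)=L/I$ with $I=\om_aL$. In Case II we have $A_c=\La\oplus\om_cA_c$, and the annihilator of $\om_c$ in $A_c$ is $\La\eta$, where $\eta=\om_a/\om_c$. The relations for $j=1$ thus eliminate $\om_cA_cf_1$ and impose $\eta f_2=0$. Hence $M(\sC)\simeq\La\oplus L/I$ with $I=\om_aL+\La\eta$. In both cases the monic polynomial $F/\om_b$ annihilates $\om_a\in L$, so $\om_aL$ is spanned by the $x^i\om_a$ with $0\le i<D-p^b$.

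\smallskip
\emph{Step 2: invertible submatrices.} For $b\le k\le a$ let $R_k$ consist of the integers $i$ with $p^k\le i<D$. In Case II, when $k\geq c$ and $p^k-p^c<D$, we include $p^k-p^c$ in $R_k$ as well. For $i\in R_k$ define $\rho_{k,i}\in I$ to be $x^{i-p^k}\om_a$ if $i\geq p^k$, and $\eta$ if $i=p^k-p^c$. Expand it in $L$ as
\[
\rho_{k,i}=p^{a-k}\sum_{0\le j<D}B_k(j,i)\,x^j\,,\qquad B_k(j,i)\in\La[1/p]\,.
\]

Choose $\lambda$ with $1/\vp_{k+1}<\lambda<1/\vp_k$, with no upper bound if $k=0$, and give the term $\alpha x^j$ the weight $v(\alpha)+\lambda j$. The polynomial $\om_s/\om_{s-1}$ is Eisenstein of degree $\vp_s$, with constant term $p$. It therefore has a unique term of least weight, which is $x^{\vp_s}$ if $s\le k$ and $p$ if $s>k$. Multiplying, the unique terms of least weight are $x^D$ in $F$, $p^{a-k}x^{p^k}$ in $\om_a$, and, if $k\geq c$, $p^{a-k}x^{p^k-p^c}$ in $\eta$. In particular, reduction modulo $F$ replaces a term of degree $\geq D$ by terms of larger weight. It follows that
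\[
v\big(B_k(j,i)-\delta_{ji}\big)>\lambda(i-j)\qquad(0\le j<D,\ i\in R_k)\,.
\]

Let $B_k$ be the square matrix with $j,i\in R_k$. The differences $i-j$ add up to zero along any permutation, so $\det B_k\equiv1$ modulo $p$. Letting $\lambda$ decrease to $1/\vp_{k+1}$ and then using Cramer's rule, we get
\begin{equation}\label{eq:bounds}
v\big(B_k(j,i)\big)\geq\frac{i-j}{\vp_{k+1}}\,,\qquad v\big(B_k^{-1}(j,i)\big)\geq\frac{i-j}{\vp_{k+1}}\,,
\end{equation}
the first for all $0\le j<D$ and the second for $j\in R_k$.

\smallskip
\emph{Step 3: a basis adapted to $I$.} Put $\bar R_k=R_k\cup\{0\}$ in Case II when $k<c$, and $\bar R_k=R_k$ otherwise. Then $\bar R_a\subseteq\dots\subseteq\bar R_b$. For $b<k\le a$, the difference $Z_k=\bar R_{k-1}\setminus\bar R_k$ consists of the elements below $D$ of
\begin{equation}\label{eq:Z}
\begin{cases}\big([p^{k-1},p^k)\setminus\{p^k-p^c\}\big)\cup\{p^{k-1}-p^c\}&\text{in Case II with }k>c\,,\\ [p^{k-1},p^k)&\text{otherwise}\,.\end{cases}
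\end{equation}
In particular $Z_k\subseteq R_{k-1}$. For $\tau\in Z_k$ define
\[
\nu_\tau:=a-k+\Big\lceil\frac{D-\tau}{\vp_k}\Big\rceil\,,\qquad g_\tau:=p^{-(a-k+1)}\sum_{i\in R_{k-1}}B_{k-1}^{-1}(i,\tau)\,\rho_{k-1,i}\,.
\]
By construction $g_\tau=x^\tau+\sum_{j\notin R_{k-1}}w_jx^j$, and \eqref{eq:bounds} gives $v(w_j)\geq(\tau-j)/\vp_k$. Here $j<p^{k-1}\le\vp_k$ and $\tau\geq0$, so $v(w_j)>-1$. Thus $g_\tau\in L$. Again by \eqref{eq:bounds}, the coefficient of $\rho_{k-1,i}$ in $p^{\nu_\tau}g_\tau$ has valuation at least
\[
-1+\frac{D-\tau}{\vp_k}+\frac{\tau-i}{\vp_k}>-1\,.
\]
Thus $p^{\nu_\tau}g_\tau\in I$. In Case II with $k\le c$, the element $\eta$ does not enter $g_\tau$, and $w_0=0$ because $x$ divides both $F$ and $\om_a$. So in all cases $g_\tau-x^\tau$ involves only monomials $x^j$ with $j\notin\bar R_{k-1}$.

For $\tau\in R_a$ put $\nu_\tau=0$ and $g_\tau=\sum_iB_a^{-1}(i,\tau)\rho_{a,i}$. The matrix $B_a$ is invertible over $\La$, so $g_\tau\in I$, and $g_\tau-x^\tau$ involves only $x^j$ with $j\notin R_a$.

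By triangularity, the $g_\tau$ with $\tau\in\bar R_b$ and the $x^j$ with $j\notin\bar R_b$ form a basis of $L$. Let $I'\subseteq I$ be the span of the elements $p^{\nu_\tau}g_\tau$.

\smallskip
\emph{Step 4: $I'=I$.} Put $\sigma_k=(a-k)|R_k|$, increased by $a-c$ in Case II when $k<c$. Then $\sigma_a=0$. By \eqref{eq:Z}, the set $R_{k-1}$ is the disjoint union of the progressions $(\tau+\vp_k\nn_0)\cap[0,D)$ with $\tau\in Z_k$. Therefore
\[
\sum_{\tau\in Z_k}\nu_\tau=(a-k)|Z_k|+|R_{k-1}|=\sigma_{k-1}-\sigma_k\,.
\]
For the last equality, use $|Z_k|=|R_{k-1}|-|R_k|$, except in Case II with $k=c$, where $|Z_k|$ is larger by one. Summing over $k$ gives $\sum_\tau\nu_\tau=\sigma_b$.

Let $\pi:L\to\La^{\bar R_b}$ be the coordinate projection. We have just shown that $\pi(I')$ has colength $\sigma_b$. By Step 1, $I$ is spanned by $|\bar R_b|$ elements: the $\rho_{b,i}$, together with $\eta$ in Case II when $b<c$. In that situation $\eta$ is the only one of them with a non-zero constant term, and this term is $p^{a-c}$. By Step 2, the determinant of their projections therefore has valuation $\sigma_b$. So $\pi$ is injective on $I$, and $\pi(I)$ has the same colength as $\pi(I')$. Hence $I=I'$, and
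\[
L/I\simeq\La^{D-|\bar R_b|}\oplus\bigoplus_{b<k\le a}\ \bigoplus_{\tau\in Z_k}\La/p^{\nu_\tau}\La\,.
\]

\smallskip
\emph{Step 5: comparison with the $P_r$.} The number $D-|\bar R_b|$ is $p^b$ in Case I and $p^b-1$ in Case II. So $M(\sC)$ has rank $p^b$, and in both cases $r<\mu(r)$ holds exactly for $r<p^b$. For $r\geq p^b$, put $\tau=r-p^c$ if we are in Case II and $p^c\mid r$, and put $\tau=r$ otherwise. Then $D-\tau=\Delta(r)-r$. By \eqref{eq:Z}, the map $r\mapsto\tau$ is a bijection from the set of $r\in[p^{k-1},p^k)$ with $r<\Delta(r)$ onto $Z_k$. This identifies the torsion summands.
\end{proof}

\subsection{A larger class of regular chains}

\begin{prop}\label{p:regular}
Let $0\le\delta\le\gamma\le a$. A chain is regular if it is the concatenation of four parts, each of which may be empty, of the following form:
\begin{itemize}
\item $\sC_1$ consists of copies of $(a,a)$, or of a single pair $(c,c)$ with $c\geq\gamma$;
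\item $\sC_2$ consists of pairs $(\gamma,b_j)$;
\item $\sC_3$ is the single pair $(\delta,\delta)$;
\item $\sC_4$ consists of pairs $(\delta,b_j)$ with $b_j\geq\gamma$.
\end{itemize}
\end{prop}
\begin{proof}
If a chain begins with two copies of $(a,a)$, the first relation reads $f_2=0$. Deleting the second copy then changes neither $M(\sC)$ nor any $P_r(\sC)$. So we may assume that $\sC_1$ has at most one pair. By rescaling we may also take $\delta=0$.

Let $\sC_3'$ and $\sC_4'$ be obtained from $\sC_3$ and $\sC_4$ by replacing $(0,0)$ with $(\gamma,\gamma)$ and $(0,b_j)$ with $(\gamma,b_j)$. Put $\sC'=(\sC_1,\sC_2,\sC_3',\sC_4')$. We claim that
\begin{equation}\label{eq:split}
M(\sC)\simeq M(\sC')\oplus M(\sC_4')^{\,p^\gamma-1}\,.
\end{equation}
Any monic polynomials of degrees $0,\dots,p^\gamma-1$ form a basis of $A_0$ over $A_\gamma$. If $\sC_3$ is empty, \eqref{eq:split} follows by decomposing along the basis $x^u$, $0\le u<p^\gamma$. Otherwise we use this basis for the generators belonging to $\sC_3$. For the relations belonging to $\sC_3$, and throughout $\sC_4$, we use the basis $\theta_0=\om_\gamma/x$, $\theta_u=x^{u-1}$ for $0<u<p^\gamma$. Since $x\theta_0=\om_\gamma\cdot1$ and $x\theta_u=x^u$, the presentation is a direct sum over $u$. The component $u=0$ presents $M(\sC')$. Every other component consists of an index with $\epsilon=1$, followed by $\sC_4'$. This proves \eqref{eq:split}.

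Both $\sC'$ and $\sC_4'$ are regular by Proposition~\ref{p:basic}. Let $u$ be the remainder of $r$ modulo $p^\gamma$. It remains to see that $P_r(\sC)$ equals $P_r(\sC')$ if $u=0$, and $P_{r-u}(\sC_4')$ if $u>0$. For $r<p^\gamma$ the two sides are both $\La$ or both $0$. For $r\geq p^\gamma$, passing from the left side to the right side preserves $k$ and the condition $r<\mu(r)$, and it rounds $\Delta(r)-r$ up to a multiple of $p^\gamma$. Since $p^\gamma$ divides $\vp_k$, this has no effect.
\end{proof}

\section{Localization at a prime}\label{s:local}

We return to $L_q(N;m)$. For a prime $\ell$ put
\[
a_\ell:=v_\ell(N)\,,\qquad b_{j\ell}:=v_\ell\big(\gcd(N,m_j)\big)\,,\qquad c_{j\ell}:=\min_{i\le j}b_{i\ell}\,.
\]
Let $\Omega$ be the set of families $r=(r_\ell)_{\ell\mid N}$ of integers with $0\le r_\ell<\ell^{a_\ell}$. We consider the conditions
\[
(\mathrm{D}_{j\ell})\quad \ell^{c_{j\ell}}\text{ divides }r_\ell\,,\qquad\qquad(\mathrm{S}_{j\ell})\quad r_\ell<\ell^{b_{j\ell}}\,.
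\]

Fix a prime $p$, which need not divide $N$, and write $N=p^aN'$. Let $\La$ be obtained from $\zz_p$ by adjoining the $N'$-th roots of unity. Define $\Omega'$ like $\Omega$, using only the primes $\ell\mid N'$. For $r\in\Omega'$ let $\sC(r)$ be the chain formed by the pairs $(c_{jp},b_{jp})$, for those $j$ such that $(\mathrm{D}_{j\ell})$ and $(\mathrm{S}_{j\ell})$ hold for all $\ell\mid N'$.

\begin{prop}\label{p:local}
There is an isomorphism
\[
\La\otimes K_0\big(C(L_q(N;m))\big)\simeq\bigoplus_{r\in\Omega'}M(\sC(r))\,.
\]
\end{prop}
\begin{proof}
We tensor \eqref{eq:complex} with $\La$ and decompose it along the characters of $\zz/N'\zz$, which we label by reversed digits. For each $\ell\mid N'$ choose a primitive $\ell^{a_\ell}$-th root of unity $\zeta_\ell\in\La$. Let $r_\ell^*$ be obtained by reversing the $a_\ell$ digits of $r_\ell$ in base $\ell$. Let $\chi_r$ be the character which sends $1\in\zz/\ell^{a_\ell}\zz$ to $\zeta_\ell^{r_\ell^*}$ for each $\ell$.

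The restriction of $\chi_r$ to $\ell^c\zz/\ell^{a_\ell}\zz$ records precisely the digits of $r_\ell$ in the places $\geq c$. This has two consequences. First, the characters of the prime-to-$p$ part of $H_j$ are labelled by the set $\Omega_j'$ of those $r$ which satisfy $(\mathrm{D}_{j\ell})$ for all $\ell\mid N'$. Second, $\chi_r(m_j)=1$ if and only if $(\mathrm{S}_{j\ell})$ holds for all $\ell\mid N'$.

Thus $\La[H_j]$ is a product of copies of $A_{c_{jp}}$ indexed by $\Omega_j'$. Call $r'\in\Omega_{j+1}'$ a \emph{child} of $r\in\Omega_j'$ if $r$ is obtained from $r'$ by erasing, for each $\ell$, the digits in the places $<c_{j\ell}$. Each $r$ is one of its own children, and every child satisfies $r'\geq r$ componentwise. With $y_j\in A_{c_{jp}}$ the group element given by the $p$-component of $m_j$, the map \eqref{eq:complex} becomes
\[
\alpha e_{j,r}\mapsto\alpha\,\epsilon_{j,r}f_{j,r}-\alpha\sum_{r'\text{ child of }r}f_{j+1,r'}\,,\qquad\epsilon_{j,r}:=1-\chi_r(m_j)\,y_j\,.
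\]
If $\chi_r(m_j)\ne1$, then $\epsilon_{j,r}$ is a unit of the local ring $A_{c_{jp}}$. If $\chi_r(m_j)=1$, then $\epsilon_{j,r}=1-y_j$ is a unit times $\om_{b_{jp}}$. Moreover, if $s\geq r$ and $\chi_s(m_j)=1$, then $\chi_r(m_j)=1$. Consequently
\begin{equation}\label{eq:divides}
\epsilon_{j,s}\ \text{ divides }\ \epsilon_{j,r}\qquad\text{whenever }s\geq r\,.
\end{equation}

We now construct, for each $j$, new $A_{c_{jp}}$-bases $e'_{j,r}$ and $f'_{j,r}$, unitriangular for the order on $\Omega_j'$. Start from $f'_{0,r}=f_{0,r}$. Suppose that $f'_{j,r}=\sum_{s\geq r}u_sf_{j,s}$ has been defined, with $u_r=1$. By \eqref{eq:divides} we can choose $\kappa_s$ with $\kappa_s\epsilon_{j,s}=\epsilon_{j,r}$ and $\kappa_r=1$. Put
\[
e'_{j,r}:=\sum_{s\geq r}u_s\kappa_s\,e_{j,s}\,,\qquad f'_{j+1,r}:=\sum_{s\geq r}u_s\kappa_s\sum_{s'\text{ child of }s}f_{j+1,s'}\,,
\]
and put $f'_{j+1,r}:=f_{j+1,r}$ for $r\in\Omega'_{j+1}\setminus\Omega'_j$. These families are again unitriangular, and the map now reads
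\[
\alpha e'_{j,r}\mapsto\alpha\,\epsilon_{j,r}f'_{j,r}-\alpha f'_{j+1,r}\,.
\]
Its cokernel is a direct sum over $r\in\Omega'$ of modules of the form \eqref{eq:module}. Removing unit factors, and then the indices with $\epsilon_{j,r}=1$, leaves $M(\sC(r))$.
\end{proof}

\section{$KK$-theory of quantum lens spaces}

\subsection{Computing the groups}
Let $X_j$ be the set of $r\in\Omega$ which satisfy $(\mathrm{D}_{j\ell})$ and $(\mathrm{S}_{j\ell})$ for all $\ell\mid N$, and let $X=X_0\cup\dots\cup X_n$. Write $d_J$ for the greatest common divisor of $N$ and the $m_j$ with $j\in J$. Inclusion and exclusion give
\[
|X|=\sum_{\emptyset\ne J\subseteq\{0,\dots,n\}}(-1)^{|J|-1}\,\frac{d_J}{\gcd(d_J,m_0,m_1,\dots,m_{\min J})}\,.
\]

For $p\mid N$ and $r\in\Omega$, let $J_p(r)$ be the set of $j$ such that $r$ satisfies all the conditions defining $X_j$, except possibly $(\mathrm{S}_{jp})$. Put
\[
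\Delta_p(r):=\sum_{j\in J_p(r)}p^{b_{jp}}\,,\qquad Y_p:=\{r\in\Omega\setminus X\mid r_p<\Delta_p(r)\}\,.
\]
Every $r\in Y_p$ has $r_p\geq1$, and we define
\[
\nu_p(r):=a_p-k+\Big\lceil\frac{\Delta_p(r)-r_p}{p^k-p^{k-1}}\Big\rceil\,,\qquad\text{where }p^{k-1}\le r_p<p^k\,.
\]

\begin{assu}\label{a:prime}
For each $j\geq1$ with $c_{jp}<a_p$, there is at most one index $i$ with $b_{ip}<c_{jp}$.
\end{assu}

\begin{remark}\label{r:auto}
The assumption holds at $p$ in each of the following situations.
\begin{enumerate}
\item $p\nmid\gcd(m_0,m_1)$, or $p^2\nmid N$. The relevant $c_{jp}$ are then $0$.
\item $n\le2$. Indeed, $b_{ip}<c_{jp}$ forces $i>j\geq1$.
\item All the weights but one have the same $p$-adic valuation. This is so, at every prime, for the weights $m_i=\prod_{j\ne i}l_j$ of \cite{DL}, where the $l_j$ are pairwise coprime.
\end{enumerate}
\end{remark}

\begin{theorem}\label{t:main}
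Let $n$, $N$ and $m_0,\dots,m_n$ be any positive integers, and let $A=C(L_q(N;m))$. Then
\[
K_1(A)\simeq K^0(A)\simeq\zz^{|X|}\,,\qquad K_0(A)\simeq K^1(A)\simeq\zz^{|X|}\oplus\bigoplus_{p\mid N}T_p\,,
\]
where $T_p$ is a direct sum of exactly $|Y_p|$ non-trivial cyclic $p$-groups. If Assumption~\ref{a:prime} holds at $p$, then
\begin{equation}\label{eq:torsion}
T_p\simeq\bigoplus_{r\in Y_p}\zz/p^{\nu_p(r)}\zz\,.
\end{equation}
\end{theorem}
\begin{proof}
By Lemma~\ref{l:complex}, $K_1(A)$ and $K_0(A)$ are the kernel and cokernel of a square integer matrix. So $K_1(A)$ is free, and its rank is that of $K_0(A)$.

Apply Proposition~\ref{p:local} first to a prime $p\nmid N$. Each $\sC(r)$ then consists of pairs $(0,0)$, and it is non-empty exactly when $r\in X$, in which case $M(\sC(r))=\La$. Hence $K_0(A)$ has rank $|X|$ and has no $p$-torsion.

Now let $p\mid N$, and write $r\in\Omega$ as $(r',r_p)$ with $r'\in\Omega'$. For the chain $\sC(r')$ we have $\Delta(r_p)=\Delta_p(r)$, and $r_p<\mu(r_p)$ if and only if $r\in X$. By Proposition~\ref{p:local} and Lemma~\ref{l:modp}, $K_0(A)/pK_0(A)$ has dimension $|X|+|Y_p|$. This gives the number of summands of $T_p$.

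Suppose that Assumption~\ref{a:prime} holds. We check that the chain of all the pairs $(c_{jp},b_{jp})$, $0\le j\le n$, has the form required in Proposition~\ref{p:regular}. If $c_{np}=a_p$, it consists of copies of $(a_p,a_p)$. Otherwise let $s\geq1$ be the first index with $c_{sp}<a_p$, and put $\gamma=c_{sp}$. The pairs before $s$ form $\sC_1$. If there is an index $i$ with $b_{ip}<\gamma$, it is unique and larger than $s$. It gives $\sC_3$, with $\delta=b_{ip}$, and it separates $\sC_2$ from $\sC_4$. If there is none, all the remaining pairs form $\sC_2$.

This form is inherited by subsequences, so every $\sC(r')$ is regular. Proposition~\ref{p:local} now gives the elementary divisors of $\La\otimes T_p$. As $\La$ is unramified over $\zz_p$, they are those of $T_p$, which proves \eqref{eq:torsion}.

Finally, $A$ is Morita equivalent to the $C^*$-algebra of a finite graph, so it satisfies the universal coefficient theorem of \cite{UCT}. The statements on $K$-homology follow.
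\end{proof}

By the same theorem of \cite{UCT}, these groups determine $A$ up to $KK$-equivalence, and with it the groups $KK_*(A,B)$ and $KK_*(B,A)$ for every separable $B$.

\subsection{Examples}
In dimension three the result takes the following form, of which \eqref{eq:akl} is the case $N=dlk$, $m=(k,l)$.

\begin{cor}
For any $N,m_0,m_1$, put $d_j=\gcd(N,m_j)$. Then $K_1(C(L_q(N;m_0,m_1)))$ is free of rank $d_1/\gcd(d_0,d_1)$, and the torsion subgroup of $K_0$ is cyclic of order $N/\lcm(d_0,d_1)$.
\end{cor}
\begin{proof}
Here $X_0=\{0\}\subseteq X_1$, which gives the rank. An element of $Y_p$ must have $J_p(r)=\{0,1\}$. This forces $r_\ell=0$ for $\ell\ne p$, and $r_p=p^b$ with $b=\max(b_{0p},b_{1p})$. There is such an element exactly when $b<a_p$, and it has $\nu_p(r)=a_p-b$.
\end{proof}

\begin{example}\label{ex:pairwise}
The direct analogue of the family of \cite{AKL} has pairwise coprime weights and $N=d\,m_0\cdots m_n$. Theorem~\ref{t:main} applies at all primes. The $X_j$ meet pairwise only in $0$, and the elements of $Y_p$ have $r_\ell=0$ for $\ell\ne p$. If all prime factors of $N$ exceed $n$, the answer is
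\[
K_0\simeq\zz^{\,1+\sum_{j\geq1}(m_j-1)}\oplus\zz/d\zz\oplus(\zz/dm_0\zz)^{n-1}\,.
\]
Indeed, let $p^b$ be the $p$-part of $m_0\cdots m_n$. If $p\nmid m_0$, the candidates for $Y_p$ are $p^b\le r_p<p^b+n$, each with exponent $v_p(d)$. If $p\mid m_0$, they are $1\le r_p<n$, with exponent $v_p(dm_0)$, and $r_p=p^b$, with exponent $v_p(d)$. The candidates with exponent $0$ are those lying outside $\Omega$.
\end{example}

\begin{example}
Small primes distribute the orders unevenly. For $N=8$ and $m=(2,1,2)$ we have $X=\{0,1\}$ and $Y_2=\{2,4\}$, with $\Delta_2=5$ at both elements of $Y_2$. Hence $K_0\simeq\zz^2\oplus\zz/8\zz\oplus\zz/2\zz$.
\end{example}

\begin{remark}
For pairwise coprime weights and any $N$, the rank is $1+\sum_{j\geq1}(\gcd(N,m_j)-1)$. This agrees with \cite[Prop.~5.1]{BF} when $\gcd(N,m_0)=1$. In the other cases the rank stated there is larger, and it also differs from \eqref{eq:akl}. The reason is that the projection $P$ is then not full in the algebra of the whole skew product graph; compare \cite[\S3]{GZ}.
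\end{remark}

\subsection{Weights outside the assumption}\label{ss:adams}
It is natural to ask whether \eqref{eq:torsion} holds at all primes. The answer is negative.

\begin{prop}\label{p:adams}
Let $N=p^a$ with $a\geq2$, and let $m=(p,p^a,1,\dots,1)$, with $D\geq2$ weights equal to $1$.
\begin{enumerate}
\item If $D=2$, then $T_p\simeq\zz/p\zz$, whereas the right side of \eqref{eq:torsion} is $\zz/p^a\zz$.
\item For fixed $D$ and all large $a$,
\[
T_p\simeq\bigoplus_{i=0}^{D-1}\zz/p^{\max(0,\,\alpha_i-\beta_{D-1-i})}\zz\,,\qquad\alpha_i:=i+v_p(i!)\,,\quad\beta_i:=\sum_{k\geq1}\Big\lfloor\frac{i}{\vp_k}\Big\rfloor\,.
\]
\end{enumerate}
\end{prop}
\begin{proof}
Here $\La=\zz_p$, and the only chain is $(1,1),(1,a),(0,0),\dots,(0,0)$. The relations of the first pair eliminate the generators of the second, and the relations of the second kill $A_1\subseteq A_0$. So its module is $A_1\oplus A_0/(x^DA_0+A_1)$.

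Let $\psi$ be the endomorphism $x\mapsto\om_1$ of the ring $Q=\zz_p[x]/(x^D)$, that is the $p$-th Adams operation on the $p$-adic $K$-theory of $\mathbb{C}P^{D-1}$. It is triangular with diagonal entries $p^i$, so its cokernel is finite, and
\[
T_p\simeq Q/(\psi(Q)+\om_aQ)\,.
\]
For $D=2$ we have $\om_1=px$ and $\om_a=p^ax$ in $Q$, so $T_p\simeq\zz/p\zz$. On the other hand $Y_p=\{1\}$ and $\nu_p(1)=a$. This proves (1).

Since $\om_a$ tends to $0$ in $Q$, we have $T_p\simeq\Coker\psi$ for large $a$. The dual of $Q$ is the lattice of polynomials $G(z)$ of degree $<D$ which are integral on $\zz_p$, under the pairing $\langle(1+x)^u,G\rangle=G(u)$. The transpose of $\psi$ is $G(z)\mapsto G(pz)$. Hence $\Coker\psi$ is isomorphic to the quotient of the polynomials of degree $<D$ integral on $p\zz_p$ by those integral on $\zz_p$.

We compute this quotient by means of $p$-orderings, in the sense of Bhargava \cite{Bh}. Let $u_0<u_1<\cdots$ be the positive integers prime to $p$, and put
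\[
G_i(z):=\prod_{0\le j<i}(z-pj)\prod_{0\le j<D-1-i}(z-u_j)\,,\qquad0\le i<D\,.
\]
On $p\zz_p$ the second product is a unit. So $v_p(G_i)\geq\alpha_i$ there, with equality at $z=pi$, where all $G_{i'}$ with $i'>i$ vanish. Thus the $G_i$ form a basis over $\mathbb{Q}_p$, and $\sum_i\xi_iG_i$ is integral on $p\zz_p$ if and only if $v_p(\xi_i)\geq-\alpha_i$ for all $i$.

On $\zz_p^\times$ the first product is a unit. The $u_j$ run periodically through the $\vp_k$ invertible classes modulo $p^k$. So $v_p(G_i)\geq\beta_{D-1-i}$ there, with equality at $z=u_{D-1-i}$, where all $G_{i'}$ with $i'<i$ vanish. Thus $\sum_i\xi_iG_i$ is integral on $\zz_p^\times$ if and only if $v_p(\xi_i)\geq-\beta_{D-1-i}$ for all $i$. Both lattices are therefore diagonal in the basis $G_i$, and (2) follows.
\end{proof}

The first part, with $a=2$, concerns the seven-dimensional space $L_q(p^2;p,p^2,1,1)$. It shows that neither the bound $n\le2$ nor the condition $p^2\nmid N$ in Remark~\ref{r:auto} can be relaxed. The second part shows that a formula covering all the exceptional primes would have to reproduce valuations of factorials. At those primes we have determined the number of cyclic summands, and Proposition~\ref{p:local} reduces their orders to the case of a single chain. Finding these orders in closed form remains open.

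\begin{thebibliography}{99}

\bibitem{Ar}
\textsc{F.~Arici}, \emph{Gysin exact sequences for quantum weighted lens spaces}, arXiv:1610.00947.

\bibitem{ABL}
\textsc{F.~Arici, S.~Brain, G.~Landi}, \emph{The Gysin sequence for quantum lens spaces}, J. Noncommut. Geom. 9 (2015), 1077--1111.

\bibitem{AKL}
\textsc{F.~Arici, J.~Kaad, G.~Landi}, \emph{Pimsner algebras and Gysin sequences from principal circle actions}, J. Noncommut. Geom. 10 (2016), 29--64; arXiv:1409.5335.

\bibitem{Bh}
\textsc{M.~Bhargava}, \emph{$P$-orderings and polynomial functions on arbitrary subsets of Dedekind rings}, J. Reine Angew. Math. 490 (1997), 101--127.

\bibitem{BF}
\textsc{T.~Brzezi\'nski, S.A.~Fairfax}, \emph{Notes on quantum weighted projective spaces and multidimensional teardrops}, arXiv:1412.3586.

\bibitem{BS}
\textsc{T.~Brzezi\'nski, W.~Szyma\'nski}, \emph{The $C^*$-algebras of quantum lens and weighted projective spaces}, J. Noncommut. Geom. 12 (2018), 195--215; arXiv:1603.04678.

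\bibitem{Cr}
\textsc{T.~Crisp}, \emph{Corners of graph algebras}, J. Operator Theory 60 (2008), 253--271.

\bibitem{DL}
\textsc{F.~D'Andrea, G.~Landi}, \emph{Quantum weighted projective and lens spaces}, Comm. Math. Phys. 340 (2015), 325--353; arXiv:1410.4508.

\bibitem{GZ}
\textsc{T.~Gotfredsen, S.E.~Zegers}, \emph{On the classification and description of quantum lens spaces as graph algebras}, arXiv:2202.00400.

\bibitem{HS02}
\textsc{J.H.~Hong, W.~Szyma\'nski}, \emph{Quantum spheres and projective spaces as graph algebras}, Comm. Math. Phys. 232 (2002), 157--188.

\bibitem{HS03}
\textsc{J.H.~Hong, W.~Szyma\'nski}, \emph{Quantum lens spaces and graph algebras}, Pacific J. Math. 211 (2003), 249--263.

\bibitem{RS}
\textsc{I.~Raeburn, W.~Szyma\'nski}, \emph{Cuntz--Krieger algebras of infinite graphs and matrices}, Trans. Amer. Math. Soc. 356 (2004), 39--59.

\bibitem{UCT}
\textsc{J.~Rosenberg, C.~Schochet}, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor}, Duke Math. J. 55 (1987), 431--474.

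\bibitem{Yan}
\textsc{S.~Yanagida}, \emph{The additive structure of $G^*(L^n(p^k))$}, Osaka J. Math. 13 (1976), 523--536.

\end{thebibliography}

\end{document}
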